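\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,a4wide}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}[2]{\llbracket #1,#2\rrbracket}
\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{req}[theo]{Remark}
\numberwithin{equation}{section}

\title{\textbf{The joint spectrum of the Diophantine exponents for the last angle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the joint spectrum of Schmidt's exponents, for the last angle, of the $d$-dimensional subspaces of $\R^n$. We show that the going-up and going-down inequalities describe it if and only if $d(n-d)\le n$, and we find the exact range of validity of each of them. For planes of $\R^5$, we determine the spectrum of the first three exponents; its description involves three quadratic inequalities. For planes of $\R^n$ with $n\ge5$, we prove that the full spectrum is not semi-algebraic.
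\end{abstract}

\section{Introduction}

The irrationality measure of a real number tells how fast rational numbers can approach it. Schmidt \cite{Schmidt} asked the same question for a linear subspace of $\R^n$ approached by rational subspaces. We first recall the notions we need, keeping close to the notation of \cite{Guillot}.

Let $\RR_n(e)$ be the set of $e$-dimensional subspaces of $\R^n$ spanned by vectors of $\Q^n$. The height $H(B)$ of $B\in\RR_n(e)$ is the covolume of $B\cap\Z^n$ in $B$. Throughout, $A$ is a subspace of dimension $d\in\ii{1}{n-1}$, and $c=n-d$. We write $\psi(A,B)=\psi_{\min(d,e)}(A,B)$ for the sine of the last principal angle between $A$ and $B$. It is the greatest distance from a unit vector of the smaller subspace to the larger one. The set $\II_n(d,e)_{\min(d,e)}$ consists of the $A$ with $\psi(A,B)\neq0$ for all $B\in\RR_n(e)$. We call $A$ \emph{irrational} if it lies in this set for every $e\in\ii{1}{n-1}$.

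\begin{defi}
For $e\in\ii{1}{n-1}$, the exponent $\mu_e(A)=\mu_n(A|e)_{\min(d,e)}$ is the supremum of the $\mu$ for which $\psi(A,B)\le H(B)^{-\mu}$ has infinitely many solutions $B\in\RR_n(e)$. We take it to be $+\infty$ if $\psi(A,B)=0$ for some $B\in\RR_n(e)$. We set $\lambda_e(A)=1/\mu_e(A)$ and
\begin{align*}
\Sp_{n,d}&=\{(\lambda_1(A),\ldots,\lambda_{n-1}(A)) : A \text{ irrational}\},\\
\Sp'_{n,d}&=\Big\{(\lambda_1(A),\ldots,\lambda_{n-d}(A)) : A\in\textstyle\bigcap_{e=1}^{n-d}\II_n(d,e)_{\min(d,e)}\Big\}.
\end{align*}
\end{defi}

The determination of $\Sp'_{n,d}$ for $d>1$ is the open problem considered by Guillot in \cite{Guillot}. De Saxc\'e \cite{Saxce} proved that the largest value of $\lambda_e$ is
$$\lambda^0_e=\frac{\min(d,e)\,(n-\max(d,e))}{n}=\frac{ec}{n}-(e-d)^+ .$$
In terms of $\delta_e=\lambda_e^0-\lambda_e$, the \emph{going-up} and \emph{going-down} inequalities are, for $e\in\ii{1}{n-2}$,
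$$(U_e):\ \frac{\delta_e}{n-e}\le\frac{\delta_{e+1}}{n-e-1},\qquad\qquad (D_e):\ \frac{\delta_{e+1}}{e+1}\le\frac{\delta_e}{e}.$$
Let $\PP_{n,d}$ be the polytope they cut out in $\prod_e[0,\lambda_e^0]$. For $d=1$ these inequalities are due to Schmidt \cite{Schmidt} and Laurent \cite{Laurent}, and Roy \cite{Roy} proved that $\Sp_{n,1}=\PP_{n,1}$. Our first theorem says exactly how far this extends.

\begin{theo}\label{theo_lin}
Let $d\in\ii{1}{n-1}$.
\begin{enumerate}[label=(\roman*)]
\item We have $\PP_{n,d}\subset\Sp_{n,d}$.
\item If $e\ge d$, then $(U_e)$ always holds. If $e<d$ and $b\in[0,\lambda^0_{e+1}]$, then $(U_e)$ holds for all irrational $A$ with $\lambda_{e+1}(A)=b$ if and only if $b\le1$ or $b=\lambda^0_{e+1}$.

If $e<d$, then $(D_e)$ always holds. If $e\ge d$ and $b\in[0,\lambda^0_e]$, then $(D_e)$ holds for all irrational $A$ with $\lambda_e(A)=b$ if and only if $b\le1$ or $b=\lambda_e^0$.
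\item We have $\Sp_{n,d}=\PP_{n,d}$ if and only if $d(n-d)\le n$. The set $\Sp'_{n,d}$ is the projection of $\PP_{n,d}$ to the first $n-d$ coordinates if and only if $\min(d,n-d)(n-d)\le n$.
\end{enumerate}
\end{theo}

This gives $\Sp'_{n,d}$ for all $n\le5$, except for $(n,d)=(5,2)$. We solve that case as well.

\begin{theo}\label{theo_five}
The set $\Sp'_{5,2}$ consists of the $(\lambda_1,\lambda_2,\lambda_3)\in[0,+\infty)^3$ which satisfy $2\lambda_1\le\lambda_2$, $3\lambda_3\le2\lambda_2$ and the following conditions. If $\lambda_2\le1$, we require $4\lambda_2\le3+3\lambda_1$ and $3\lambda_2\le2+2\lambda_3$. If $\lambda_2>1$, we require
\begin{align}
2\lambda_2+\lambda_3&\le2+2\lambda_1,\label{I1}\\
\lambda_1+\lambda_2&\le1+\lambda_3,\label{I2}\\
\lambda_2&\le\lambda_1(7-4\lambda_2),\label{I3}\\
\lambda_2(\lambda_2-\lambda_3)&\le\lambda_1(2+\lambda_2-3\lambda_3),\label{I4}\\
\lambda_2(\lambda_2-\lambda_1)&\le\lambda_3(1+\lambda_2-2\lambda_1).\label{I5}
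\end{align}
\end{theo}

With one more exponent, no description by finitely many polynomial conditions exists.

\begin{theo}\label{theo_nsa}
Let $n\ge5$. The set of values of $(\lambda_1,\lambda_2,\lambda_4)$ on the irrational planes of $\R^n$ is not semi-algebraic. Nor are $\Sp_{n,2}$ and $\Sp_{n,n-2}$, nor $\Sp'_{n,2}$ if $n\ge6$.
\end{theo}

Assuming that $d$ divides $n$, Guillot proved in \cite{Guillot_indep} that $\Sp'_{n,d}$ has non-empty interior. The main theorem of \cite{Guillot} gives the points below for $\alpha\ge C_d$, where $2<C_d\le3d(d+4)$. Theorem~\ref{theo_lin} yields the optimal range.

\begin{cor}\label{cor_G}
Let $n=(q+1)d$ with $q\ge1$, and let $\alpha>0$. There is $A\in\bigcap_{e=1}^{n-d}\II_n(d,e)_{\min(d,e)}$ such that $\mu_e(A)=\alpha/e$ for $e<d$ and
$$\mu_{kd+r}(A)=\frac{\alpha^{k+1}}{r+(d-r)\alpha}\qquad(0\le r<d,\quad d\le kd+r\le n-d)$$
if and only if $\alpha\ge2$.
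\end{cor}

Like Roy, we use parametric geometry of numbers, here in the form given by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. Their picture of a template as a system of particles is used throughout. Reading Schmidt's exponents on a diagonal orbit of lattices is an idea of de Saxc\'e \cite{Saxce}, and Lemma~\ref{lem_formula} is a version of his correspondence for templates. German \cite{German} proved analogues of $(U_e)$ and $(D_e)$ for exponents attached to products of successive minima. These agree with ours when $\mu_e\ge1$, up to a change of variable, but not in general. Rivard-Cooke and Roy \cite{RCR} obtained non-semi-algebraic spectra for specially chosen linear forms in the logarithms of the successive minima attached to a line. We do not decide whether $\Sp_{n,d}$ is semi-algebraic for $3\le d\le n-3$.

\bigskip

In Section~\ref{sect_templ} we express the exponents in terms of templates, and in Section~\ref{sect_constr} we construct subspaces with prescribed exponents. The proofs of Theorem~\ref{theo_lin} and Corollary~\ref{cor_G} end in Section~\ref{sect_lin}. The main difficulty is to bound the exponents from above when $\mu_d<1$, and Section~\ref{sect_cones} provides the tool for this. Theorems~\ref{theo_five} and~\ref{theo_nsa} are proved in Sections~\ref{sect_five} and~\ref{sect_nsa}.

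\section{Templates and rational subspaces of good approximation}\label{sect_templ}

Let $\pi$ be the orthogonal projection onto $A^\perp$. Let $g_t$ be the linear map equal to the identity on $A$ and to multiplication by $\exp(t)$ on $A^\perp$. We denote by $L_1(t)\le\dots\le L_n(t)$ the logarithms of the successive minima of $g_t\Z^n$.

\begin{defi}
A \emph{template} is a continuous piecewise affine map $P=(P_1,\ldots,P_n)$, defined on $[0,T]$ or $[0,+\infty)$, with the following properties, where $S_k=P_1+\dots+P_k$.
\begin{enumerate}[label=(T\arabic*)]
\item We have $P_1\le\dots\le P_n$ and $S_n(t)=ct$, and the slopes of the $P_k$ lie in $[0,1]$.
\item On any interval where $P_k<P_{k+1}$, the function $S_k$ is convex with integer slopes.
\end{enumerate}
\end{defi}

\begin{theo}[{\cite[Theorem 4.2]{DFSU}}]\label{theo_DFSU}
For every $A$ there is a template $P$ on $[0,+\infty)$ such that $L-P$ is bounded. Every template on $[0,+\infty)$ arises in this way from some $A$.
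\end{theo}

To pass from the normalization of \cite{DFSU} to ours, permute the coordinates so that $A$ is the graph of a $c\times d$ matrix. Given a $c\times d$ template $f$ in their sense, subtract a constant so that $\sum f_k=0$, and set $P_k(t)=f_k(cdt/n)+ct/n$.

A time $t$ is \emph{regular} if $P$ is affine near $t$. At such a time, consider a maximal block of equal values $P_k(t)$. They have a common slope, and by (T2) the sum of their slopes is an integer $j$. We call $j$ of these values \emph{moving} and the others \emph{resting}. In all, there are $d$ resting values $r_1\le\dots\le r_d$ and $c$ moving values, which we write $t-u_1,\ldots,t-u_c$. The \emph{state} at time $t$ is
$$x(t)=(r_1,\ldots,r_d;u_1,\ldots,u_c),\qquad\text{and we set } w=\sum r_i=\sum u_j .$$
For $e\le d$, let $h_e(x)$ be the sum of the $e$ smallest $r_i$. For $e\ge d$, let it be the sum of the $n-e$ smallest $u_j$. Thus $h_d=w$. We say that $P$ is \emph{balanced} at $t$ if all $P_k(t)$ are equal. The state is then $tx^0$, where
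$$x^0=(c/n,\ldots,c/n;d/n,\ldots,d/n),\qquad h_e(x^0)=\lambda_e^0 .$$

\begin{req}\label{req_build}
If $P_k(t)<P_{k+1}(t)$, then $k-S_k'(t^\pm)$ is the number of resting values at most $P_k(t)$ at time $t^\pm$. Hence the convexity in (T2) means exactly that $r_1,\ldots,r_d$ never jump downwards. In particular they are non-decreasing functions.

We may therefore build templates as follows. The $n$ values are divided into groups, and a group with $i$ resting and $j$ moving values rises at speed $j/(i+j)$. Groups may cross, split, or merge when they meet. At any time we may \emph{exchange} the status of a resting value with that of a higher moving value. Sorting the values gives a template.
\end{req}

\begin{req}\label{req_dual}
The formula $P_k^*(t)=t-P_{n+1-k}(t)$ defines a template with $d$ and $c$ interchanged. This duality interchanges the $r_i$ and the $u_j$, hence $h_e$ and $h_{n-e}$. It acts in the same way on the functions $F_e(t)=S_e(t)-(e-d)^+t$.
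\end{req}

\begin{lem}\label{lem_formula}
If $L-P$ is bounded, then $\lambda_e(A)=\liminf_{t\to+\infty}h_e(x(t))/t$ for every $e\in\ii{1}{n-1}$.
\end{lem}

\begin{proof}
Let $\mathcal H(t)$ be the least $\log H(B)$ over the $B\in\RR_n(e)$ with $\psi(A,B)\le\exp(-t)$. By definition, $\lambda_e(A)=\liminf\mathcal H(t)/t$. It suffices to find constants $M,M'$ such that, for large regular $t$,
\begin{equation}\label{eq_sandwich}
\mathcal H(t-M')-O(1)\le h_e(x(t))\le\mathcal H(t+M)+O(1).
\end{equation}

For a rational subspace $B$, let $\ell_B(t)$ be the logarithm of the covolume of $g_t(B\cap\Z^n)$. Let $\iota_B(t)$ be the number of singular values of $\pi|_B$ which exceed $\exp(-t)$. Computing in a basis of singular vectors gives
\begin{equation}\label{eq_covol}
\ell_B(t)=\log H(B)+\int_0^t\iota_B(s)\,ds+O(1).
\end{equation}
The integer $\iota_B(t)$ is the positive index on $B$ of the quadratic form $\exp(2t)\|\pi X\|^2-\|X\|^2$. So it is non-decreasing in $t$, and for $W\subset B$ we have
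\begin{equation}\label{eq_index}
\iota_W\le\iota_B\le\iota_W+\dim B-\dim W .
\end{equation}
If $\dim B=e$ and $t>0$, then $\iota_B(t)\ge(e-d)^+$, with equality exactly when $\psi(A,B)\le\exp(-t)$.

Fix a large regular $t$ and write $\sigma_k=S_k'(t)$. Let $X_1,\ldots,X_n\in\Z^n$ realize the minima at time $t$, and let $V_k$ be the span of $X_1,\ldots,X_k$. Let $C$ bound all $|L_k-P_k|$. Call $k$ a \emph{cut} if $k=n$ or $P_{k+1}(t)-P_k(t)>2M+2C$. For a cut $k$, the first $k$ minima are attained in $V_k$ throughout $[t-M,t+M]$, and $S_k$ is convex there. By Minkowski's second theorem, $\ell_{V_k}=S_k+O(1)$ on this interval, with a constant independent of $M$. Then \eqref{eq_covol} gives $M\iota_{V_k}(t-M)\le M\sigma_k+O(1)$ and $M\sigma_k\le M\iota_{V_k}(t+M)+O(1)$. We fix $M$ large enough to deduce, by integrality,
\begin{equation}\label{eq_slopes}
\iota_{V_k}(t-M)\le\sigma_k\le\iota_{V_k}(t+M).
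\end{equation}

List the resting values in increasing order, followed by the moving values in increasing order. The first $e$ terms have sum $R=h_e(x(t))+(e-d)^+t$. For a cut $k$, the number of them which are at most $P_k(t)$ is
$$a_k=\min\big(k,\ e,\ k-\sigma_k+(e-d)^+\big).$$
Between consecutive cuts the $P_k(t)$ vary by $O(1)$. Hence $R=\sum_{i=1}^eP_{k(i)}(t)+O(1)$, where $k(i)$ is the least cut with $a_k\ge i$.

\textbullet\ \underline{Second inequality of \eqref{eq_sandwich}.} Let $B\in\RR_n(e)$ satisfy $\psi(A,B)\le\exp(-t-M)$. By \eqref{eq_index} and \eqref{eq_slopes}, we have $\sigma_k\le(e-d)^++k-\dim(B\cap V_k)$, so $\dim(B\cap V_k)\le a_k$ for every cut. The logarithm of the $i$-th minimum of $g_t(B\cap\Z^n)$ is then at least $P_{k(i)}(t)-O(1)$. Thus $\ell_B(t)\ge R-O(1)$, and \eqref{eq_covol} gives $\log H(B)\ge h_e(x(t))-O(1)$.

\textbullet\ \underline{First inequality of \eqref{eq_sandwich}.} By \eqref{eq_slopes}, for each cut $k$ the space $g_tV_k$ has a subspace $N_k$ of dimension $k-\sigma_k$ on which $\|\pi Y\|\ll\|Y-\pi Y\|$. For $i\in\ii{1}{d}$, let $k_i$ be the least cut with $k-\sigma_k\ge i$. Choose successively $Y_i\in N_{k_i}$ whose projections to $A$ are orthonormal; then $\|Y_i\|\ll1$. Rounding coordinates in the basis $(X_j)$, we find $Z_i\in\Z^n$ such that
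$$g_tZ_i=2n^2\exp(L_{k_i}(t))\,(Y_i+E_i),\qquad\|E_i\|\le1/(2n).$$
The $Z_i$ are therefore independent, and $\|\pi X\|\ll\exp(-t)\|X\|$ on their span.

If $e\le d$, let $B$ be the span of $Z_1,\ldots,Z_e$. If $e>d$, let $B$ be the span of $Z_1,\ldots,Z_d,X_1,\ldots,X_l$, with $l$ chosen so that $\dim B=e$. In both cases $\psi(A,B)\ll\exp(-t)$. Moreover, for each cut $k$, the space $B$ contains $a_k$ independent integer vectors $X$ with $\log\|g_tX\|\le P_k(t)+O(1)$. This is clear if $e\le d$ or $k\le l$. Otherwise, $X_1,\ldots,X_l,Z_1,\ldots,Z_{k-\sigma_k}$ span a space of dimension at least $e-d+k-\sigma_k\geq a_k$. Hadamard's inequality gives $\ell_B(t)\le R+O(1)$, so $\log H(B)\le h_e(x(t))+O(1)$.
\end{proof}

We always have $F_e(t)\le h_e(x(t))$. The threshold $1$ in Theorem~\ref{theo_lin} comes from the following converse.

\begin{lem}\label{lem_hard}
Let $\lambda\le1$ and $K\ge-F_e(0)$. If $h_e(x(t))\ge\lambda t-K$ at all regular times of $[0,T]$, then $F_e(t)\ge\lambda t-K$ on $[0,T]$. In particular, if $L-P$ is bounded and $\lambda_e(A)\le1$, then $\lambda_e(A)=\liminf F_e(t)/t$.
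\end{lem}

\begin{proof}
By duality we may assume $e\le d$. At a regular time, suppose that the block of $P_e$ starts at index $k+1$ and has $i$ resting and $j$ moving values. If $S_k'\ge1$, then $S_e'\ge1$. If $e-k>i$, then $j\ge1$ and $S_e'\ge(i+1)j/(i+j)\ge1$. In the remaining case $S_e=h_e$. So $S_e(t)-\lambda t+K$ is non-decreasing wherever it is negative, and it is non-negative at $0$.
\end{proof}

\section{Construction of the subspace $A$}\label{sect_constr}

An \emph{arc} is a template on some $[0,T]$ with $P(0)=0$. A \emph{loop} is a template $Q$ on $[0,+\infty)$ with $Q(0)=0$ which is balanced at all large times. For a loop, let $\lambda_e(Q)$ be the infimum of $h_e(x(t))/t$ over regular times. Then $\lambda_e(Q)\le\lambda_e^0$.

\begin{lem}\label{lem_glue}
Given loops $Q_1,\ldots,Q_m$, there is an irrational $A$ with $\lambda_e(A)=\min_i\lambda_e(Q_i)$ for all $e$.
\end{lem}

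\begin{proof}
Choose $T\geq 1$ such that all $Q_i$ are balanced from $T-1$ on, and repeat the list $Q_1,\ldots,Q_m$ periodically. Set $t_1=0$, $\rho_k=k(1+t_k)$, $t_{k+1}=t_k+\rho_kT$ and
$$P(t_k+\rho_kt)=\frac{ct_k}{n}(1,\ldots,1)+\rho_kQ_k(t)\qquad(0\le t\le T).$$
This is a template, because it is balanced at each junction. If $x_k$ is the state of $Q_k$, the ratio of Lemma~\ref{lem_formula} at time $t_k+\rho_kt$ is
$$\frac{t_k\lambda_e^0+\rho_kh_e(x_k(t))}{t_k+\rho_kt}.$$
It is at least $\lambda_e(Q_k)$, and for fixed $t>0$ it equals $h_e(x_k(t))/t+o(1)$. So the subspace $A$ given by Theorem~\ref{theo_DFSU} has the required exponents.

If $A$ contained a rational line, $L_1$ would be bounded. If $A$ lay in a rational hyperplane, we would have $L_n(t)\ge t-O(1)$. Both are excluded at the times $t_k$, so $A$ is irrational.
\end{proof}

\begin{lem}\label{lem_return}
Every arc $P$ on $[0,T]$ extends to a loop $Q$ with the following properties for $s>0$.
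\begin{enumerate}[label=(\roman*)]
\item We have $S_k(T+s)\ge S_k(T)+kcs/n$, and the resting values are the $d$ largest ones.
\item The point $Q(T+s)$ depends only on $s$ and $P(T)$, and is $1$-Lipschitz in $P(T)$ for the supremum norm.
\item Suppose that $h_e(x(t))\ge\lambda t$ on $[0,T]$, with $\lambda\le\lambda_e^0$. If $e=d$ or $\lambda\le1$, then $\lambda_e(Q)\ge\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k\mapsto S_k(T+s)$ be the greatest convex minorant on $\ii{0}{n}$ of $k\mapsto S_k(T)+\min(k,c)s$. Its increments are
$$Q_k(T+s)=\max_{i\le k}\ \min_{j\ge k}\ \frac1{j-i+1}\sum_{l=i}^j\big(P_l(T)+s\mathbf 1_{l\le c}\big).$$
This gives (T1) and (ii). Where $Q_k<Q_{k+1}$ the minorant touches the function at $k$, so $S_k$ has the largest possible slope $\min(k,c)$. This gives (T2) and the assertion on resting values. Since $\min(k,c)>kc/n$ for $0<k<n$, we get the inequality in (i), and $Q$ is balanced for large $s$. Finally, (iii) follows from (i) if $e=d$, and from (i) and Lemma~\ref{lem_hard} if $\lambda\le1$.
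\end{proof}

\begin{lem}\label{lem_tent}
Let $e\in\ii{1}{n-1}$ and $\delta\in[0,\lambda_e^0]$. There is a loop $Q$ such that
$$\lambda_k^0-\lambda_k(Q)\le\delta\min\Big(\frac ke,\frac{n-k}{n-e}\Big)\quad\text{for all $k$, with equality for } k=e.$$
\end{lem}

\begin{proof}
Stay balanced until $t_0=1-\delta/\lambda_e^0$. Then split into two groups, the lower one having $e$ values of which $\min(d,e)$ are resting. At time $1$, make exchanges so that the lower group has $\min(c,e)$ moving values. When the groups meet, merge them.

The quantity $D(t)=ect/n-S_e(t)$ equals $\lambda^0_e(t-t_0)$ on $[t_0,1]$ and then decreases to $0$, so $D(t)\le\delta t$. As there are only two groups,
$$\lambda_k^0t-h_k\le\frac{kct}n-S_k=D(t)\min\Big(\frac ke,\frac{n-k}{n-e}\Big).$$
Just before time $1$ we have $h_e=F_e$, which gives equality for $k=e$.
\end{proof}

The inequalities $(U_e)$ and $(D_e)$ together say that $\delta_k\ge\delta_e\min(\frac ke,\frac{n-k}{n-e})$ for all $k$ and $e$. Given a point of $\PP_{n,d}$, we apply Lemma~\ref{lem_glue} to the $n-1$ loops attached to the pairs $(e,\delta_e)$. This proves Theorem~\ref{theo_lin}(i).

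\section{Range of validity of the linear inequalities}\label{sect_lin}

\begin{lem}\label{lem_valid}
Inequality $(U_e)$ holds if $e\ge d$ or $\lambda_{e+1}(A)\le1$. Inequality $(D_e)$ holds if $e<d$ or $\lambda_e(A)\le1$.
\end{lem}

\begin{proof}
Duality turns $(U_e)$ into $(D_{n-e-1})$, so we only treat $(U_e)$. For $e\ge d$, it reads $\lambda_{e+1}/(n-e-1)\le\lambda_e/(n-e)$, and the $h_e$ satisfy this by definition. For $e<d$, it reads
\begin{equation}\label{eq_up}
\lambda_{e+1}\le\lambda_e+\frac{c-\lambda_e}{n-e}.
\end{equation}
We have $S_{e+1}\le S_e+(ct-S_e)/(n-e)$ and $S_e\le h_e$. So \eqref{eq_up} follows from Lemma~\ref{lem_hard} if $\lambda_{e+1}\le1$.
\end{proof}

\begin{lem}\label{lem_energy}
For every $A$ and $e$, we have $\delta_e\ge0$ and $\delta_e^2\le\frac{e(n-e)}n\delta_d$. If one $\delta_e$ vanishes, then all do.
\end{lem}

\begin{proof}
Let $y_k(t)=P_k(t)-ct/n$. These numbers have sum $0$, so at regular times
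$$\frac{d}{dt}\|y\|^2=2\sum_ky_kP_k'=2\sum_j\Big(t-u_j-\frac{ct}n\Big)=2(\lambda_d^0t-w).$$
Hence $\|y(t)\|^2\le(\delta_d+o(1))t^2$, and $\delta_d\ge0$. Now $h_e-\lambda_e^0t$ is a sum of $e$ coordinates of $y$, so its square is at most $\frac{e(n-e)}n\|y\|^2$. This gives the upper bound. Lemma~\ref{lem_valid} gives $\delta_e\ge\delta_d\min(\frac ed,\frac{n-e}{c})$, and the other assertions follow.
\end{proof}

\begin{lem}\label{lem_fail}
Let $1\le e<d$ and $1<b<\lambda_{e+1}^0$. There is an irrational $A$ with $\lambda_{e+1}(A)=b$ for which $(U_e)$ fails.
\end{lem}

\begin{proof}
Let $\rho=c/(n-e)<1$ and define $a$ by $b=a+(c-a)/(n-e)$. Then $0<a<\lambda_e^0$. It suffices to find a loop $Q$ with $\lambda_e(Q)<a$ and $\lambda_{e+1}(Q)\ge b$. Indeed, gluing it to a loop of Lemma~\ref{lem_tent} with $\lambda_{e+1}=b$ gives a subspace violating \eqref{eq_up}.

Stay balanced until $t_0=a/\lambda_e^0<1$, and then detach $e$ resting values. The others form an upper group at level $z(t)=(ct-a)/(n-e)$, and
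$$a+z(t)=bt+(b-\rho)(1-t).$$
Fix $b'\in(1,b)$. For small $\eps>0$, set $s_1=1-\eps$ and $s_0=s_1-(b'-\rho)\eps/\rho>t_0$. At time $s_0$, detach one resting value from the upper group. At time $s_1$, exchange it with a moving value of that group.

On $[s_0,s_1]$, the function $h_{e+1}$ is constant and equal to $bs_1+(b-b')\eps$. The detached value lies below $z(t)$ by $(b'-\rho)\eps$ at time $s_1$, and by $(b'-1)\eps>0$ at time $1$. So the rest of the upper group is strictly above $z(t)$ on $[s_1,1]$. Thus $h_{e+1}>bt$ on $(0,1]$, and this remains true up to some $T\in(1,1+\eps)$. At that time $h_e=a<aT$.

Extend this arc by Lemma~\ref{lem_return}. As $\eps\to0$, the point $P(T)$ tends to $P^\circ=(a/e,\ldots,a/e,z(1),\ldots,z(1))$. For the extension $Q^\circ$ starting from $P^\circ$ at time $1$, consider the continuous function
$$s\longmapsto\sum_{k=c+1}^{c+e+1}Q^\circ_k(1+s)-b(1+s).$$
It is positive at $0$, since $P^\circ_1+\dots+P^\circ_{e+1}=b$ and $P^\circ_1<P^\circ_{c+e+1}$. It is at least $(\lambda_{e+1}^0-b)s$ by Lemma~\ref{lem_return}(i). So its infimum is positive. By Lemma~\ref{lem_return}(ii), we get $\lambda_{e+1}(Q)\ge b$ for small $\eps$.
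\end{proof}

These three lemmas and duality prove Theorem~\ref{theo_lin}(ii). The largest of the $\lambda_e^0$ is $\lambda_d^0=dc/n$, which gives the first assertion of (iii). Among the indices $e\le c$, the largest is $\lambda_m^0=mc/n$, where $m=\min(d,c)$. If $mc>n$, then $m\ge2$ and $(U_{m-1})$ can fail. If $mc\le n$, then $(U_e)$ and $(D_e)$ hold for $e<c$, and setting $\delta_e=\delta_c(n-e)/d$ for $e>c$ extends any point of $\Sp'_{n,d}$ to a point of $\PP_{n,d}$. This completes the proof of Theorem~\ref{theo_lin}.

\begin{proof}[Proof of Corollary~\ref{cor_G}]
The condition $\alpha\ge2$ is forced by $\lambda_1\le\lambda_1^0$ if $q=1$, and by $\lambda_{qd}/d\le\lambda_{(q-1)d}/(2d)$ if $q\ge2$. Conversely, let $\alpha\ge2$. Complete the prescribed values by $\lambda_0=0$ and $\lambda_e=(n-e)\alpha^{-q}$ for $qd\le e\le n$. On consecutive intervals of length $d$, the function $e\mapsto\lambda_e+(e-d)^+$ has slopes
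$$\frac1\alpha,\quad1-\frac{\alpha-1}{\alpha^{k+1}}\ \ (1\le k\le q-1),\quad1-\frac1{\alpha^q}.$$
They are non-decreasing, so $e\mapsto\delta_e$ is concave. As it vanishes at $0$ and $n$, the point lies in $\PP_{n,d}$.
\end{proof}

\section{Stable cones}\label{sect_cones}

Let $\mathcal X$ be the space of the $(r;u)\in\R^d\times\R^c$ with $\sum r_i=\sum u_j$, the coordinates being in any order. A \emph{move} on $(r_i,u_j)$ adds the same number $\Delta\ge0$ to $r_i$ and $u_j$. Its \emph{time} is $t=r_i+u_j+\Delta$. It replaces $(r_i,u_j)$ by $(t-u_j,t-r_i)$, which is the effect of an exchange at time $t$.

Fix numbers $\ell_e\in[0,\lambda_e^0)$ for $e$ in some set $E$. A move from $x$ is \emph{allowed} if $h_e(x)\ge\ell_et$ for all $e\in E$. A closed cone $\KK\subset\mathcal X$, not necessarily convex, is \emph{stable} if it is invariant under permutations of the $r_i$ and of the $u_j$, has $x^0$ in its interior, and is mapped into itself by allowed moves.

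\begin{lem}\label{lem_cone}
Suppose that $L-P$ is bounded and $\lambda_e(A)\ge\ell_e$ for $e\in E$. Then every limit point of $x(t)/t$ lies in every stable cone.
\end{lem}

\begin{proof}
Let $\KK$ be stable, let $\theta>0$, and let $T$ be a large regular time. Put $\sigma=\theta T$. Translating $P$ by $\sigma$ in time and by $c\sigma/n$ in value gives the state $\tilde x(t+\sigma)=x(t)+\sigma x^0$. For large $T$, the initial state lies in $\KK$. Since $\ell_e<\lambda_e^0$, Lemma~\ref{lem_formula} also gives $h_e(\tilde x(t))\ge\ell_e(t+1)$ on $[\sigma,\sigma+T]$ for $e\in E$. We claim that $\tilde x(\sigma+T)$ is reached by finitely many allowed moves. Then $x(T)/T+\theta x^0\in\KK$, and we let $\theta$ tend to $0$.

Moves never decrease the $h_e$. Consider first an interval $(t,t+s)$ of regular times, with $s\le1$. In a block with $i$ resting and $j$ moving values, make a move of size $s/(i+j)$ on each of the $ij$ pairs. This gives the state at the end of the interval. These moves have time at most $t+s$, so they are allowed.

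Consider now a non-regular time $t$. Let $N^\pm(y)$ count the resting values at most $y$ at time $t^\pm$. By Remark~\ref{req_build}, $N^+\le N^-$. If they differ, let $y$ be least with $N^+(y)<N^-(y)$, and let $y'>y$ be least with $N^+(y')=N^-(y')$. At time $t^-$ there is a resting value at $y$ and a moving value at $y'$. Exchanging them is an allowed move. It lowers $N^-$ by $1$ on $[y,y')$, which preserves $N^+\le N^-$. Finitely many such steps give $N^+=N^-$.
\end{proof}

In the rest of this section, $d=2$ and $c\ge3$. We assume that $2\in E$ and $\ell_2=b=1+\eps$, with $\eps>0$. The cone
$$\KK_0=\{x: 0\le u_j\le r_i\text{ for all }i,j\}$$
is then stable. Indeed, only a move on $(r_2,u_j)$ decreases $r_1-u_j$, and it turns $u_j$ into $t-r_2\le w-r_2=r_1$.

Put $\beta=1/b$, $\eta=1-\beta=\eps\beta$ and $\tau=w/b$. Every allowed move has time at most $\tau$, and we call a move \emph{full} if its time is $\tau$. A \emph{labelling} is an ordering $(r_1,r_2)$ of the $r_i$, together with an ordered pair $(u,v)$ of coordinates $u_j$ with distinct indices. To a labelling we attach the linear forms
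$$z_1=\tau-r_1-u,\qquad z_2=\tau-r_2-v,\qquad\zeta=r_1-u,\qquad s=w-u-v,$$
$$X_q=z_1+qz_2+2\zeta,\qquad Y_p=z_2+pz_1+(1-p)\zeta=2(1-p)r_1+(p-\eps)\tau-u-v.$$
We have $z_1=r_2-u-\eps\tau$ and $z_2=r_1-v-\eps\tau$. Hence, on $\KK_0$,
\begin{equation}\label{eq_small}
0\le\zeta\le s,\qquad z_1\le s,\qquad z_2\le s .
\end{equation}
The full move on $(r_2,v)$ has size $z_2$. It fixes $\zeta$ and $s$, and sends $(z_1,z_2)$ to $(z_1+\beta z_2,-\eta z_2)$. So it acts by
\begin{equation}\label{eq_phi}
z_2+pz_1\longmapsto p\big(z_1+\phi(p)z_2\big),\qquad\text{where }\phi(p)=\beta-\eta/p .
\end{equation}
The full move on $(r_1,u)$ acts in the same way, with $z_1$ and $z_2$ interchanged.

\begin{lem}\label{lem_XY}
Let $\eps\le1/6$, $p\in[\eps,1/3]$ and $q\in[\eps,1/2]$. Denote by a prime the value after an allowed move from a point of $\KK_0$. For every labelling,
$$s'\ge s,\qquad Y_p'\ge\min\big(Y_p,\ pX_{\phi(p)}\big),\qquad X_q'\ge\min\big(0,\ X_q,\ qY_{\phi(q)}+\tfrac32\zeta\big).$$
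\end{lem}

\begin{proof}
The form $s$ is the sum of the $u_j$ other than $u$ and $v$, so $s'\ge s$. Let $o$ be one of these other coordinates. Per unit of $\Delta$, the moves change $z_1$, $z_2$ and $\zeta$ as follows:
$$\begin{array}{c|cccccc}
&(r_1,u)&(r_2,v)&(r_1,v)&(r_2,u)&(r_1,o)&(r_2,o)\\\hline
z_1&\beta-2&\beta&-\eta&-\eta&-\eta&\beta\\
z_2&\beta&\beta-2&-\eta&-\eta&\beta&-\eta\\
\zeta&0&0&1&-1&1&0
\end{array}$$
When a form decreases along a move, its new value is at least its value after the full move.

The second expression of $Y_p$ shows that it decreases only along $(r_2,u)$ and $(r_2,v)$. For $(r_2,v)$, we get $Y_p'\ge pX_{\phi(p)}$ from \eqref{eq_phi} and $1-p\ge2p$. Since $Y_p$ is symmetric in $u$ and $v$, the move $(r_2,u)$ gives the same bound with $u$ and $v$ interchanged in $X_{\phi(p)}$. (In the statement, $X_{\phi(p)}$ thus stands for the smaller of its values for these two labellings, which have the same $s$.)

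Since $\beta\ge6/7$, the table shows that $X_q$ decreases only along $(r_1,u)$ and $(r_2,u)$. After the full move on $(r_1,u)$, it equals $q(z_2+\phi(q)z_1)+2\zeta$. This is at least $qY_{\phi(q)}+\frac32\zeta$, because $\phi(q)\ge0$. The full move on $(r_2,u)$ has size $\Delta=\zeta-\eps\tau\le s$, and gives
$$X_q'=(r_2-u)+q(r_1-v)+(1-q)\eps\tau-(1+q)\eta\Delta\ \ge\ \big(q-(1+q)\eta\big)s=\beta(q-\eps)s\ \ge\ 0.\qedhere$$
\end{proof}

\begin{lem}\label{lem_final}
Take $E=\{2,4\}$, $\ell_2=b\le7/6$ and $\ell_4=f<1$. Let $p,\gamma\ge0$ satisfy $p+\gamma\le2\eps$. Suppose that $Y_p+\gamma s\ge0$ for all labellings on some stable cone $\KK\subset\KK_0$. Put $\kappa=(f-2\eps+\gamma f)/(1-p)$ and
\begin{equation}\label{eq_C}
C_3=1+\frac{2(1-f)}{1-\kappa},\qquad C_j=1+\beta C_{j-1}\quad(4\le j\le c).
\end{equation}
If $\kappa<1$ and $C_3>2$, then every plane with $\lambda_2\ge b$ and $\lambda_4\ge f$ satisfies $\lambda_2\le C_c\lambda_1$.
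\end{lem}

\begin{proof}
Add to $\KK$ the conditions that, for $j\in\ii{3}{c}$, every sum of $j$ coordinates $u_l$ is at most $C_jr_1$ and at most $C_jr_2$. They hold strictly at $x^0$, since all $C_j$ exceed $2$. If the new cone is stable, then the case $j=c$ and Lemma~\ref{lem_cone} give the result.

A condition involving $C_jr_1$ can only be broken by a move on $r_2$ and on one term of the sum. That term becomes $t-r_2=r_1+t-w$. If $j\ge4$ and $U$ is the sum of the other terms, the new sum is at most $U+r_1-\eta w\le r_1+\beta U\le C_jr_1$.

If $j=3$, label the two other terms $u$ and $v$. The new sum is $r_1+t-s$, and we have $t\le\tau$ and $s\ge h_4\ge ft$. The inequality $Y_p+\gamma s\ge0$ gives
$$2(1-p)r_1\ge(1+2\eps-p)t-(1+\gamma)s=\frac{(1-p)(1-\kappa)(t-s)+(2\eps-p-\gamma)(s-ft)}{1-f}.$$
Hence $t-s\le(C_3-1)r_1$.
\end{proof}

\section{Computation of the spectrum in the case $(n,d)=(5,2)$}\label{sect_five}

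We write $(a,b,g)$ for $(\lambda_1,\lambda_2,\lambda_3)$; their largest values are $(3/5,6/5,4/5)$. For $b\le1$, the conditions of Theorem~\ref{theo_five} are $(D_1)$, $(U_2)$, $(U_1)$ and $(D_2)$. They are necessary by Lemma~\ref{lem_valid}, and sufficient by Lemmas~\ref{lem_glue} and~\ref{lem_tent}. From now on, $b=1+\eps$ with $\eps>0$.

\subsection{Lower bound on the exponents}

\begin{lem}
If $2a\le b$, $3g\le2b$ and \eqref{I1}--\eqref{I5} hold, then $(a,b,g)$ is attained by an irrational plane.
\end{lem}

\begin{proof}
Adding \eqref{I1} and \eqref{I2} gives $a\ge3\eps$, and then \eqref{I2} gives $g\ge4\eps$. Hence $\eps\le1/5$, $a\le3/5$ and $g\le4/5$. These inequalities, with \eqref{I1} and \eqref{I2}, also give
\begin{equation}\label{eq_sigma}
\max(2a-1,\ \tfrac32g-1)\le\min\big(2-3(b-a),\ 1-2(b-g)\big).
\end{equation}
Put $\sigma=\max(0,2a-1,\frac32g-1)$, so that $\sigma\le\eps$.

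Call an arc \emph{admissible} if $h_1\ge at$, $h_2\ge bt$ and $h_3\ge gt$ along it. Lemma~\ref{lem_tent} gives a loop satisfying these inequalities with $\lambda_2=b$. By Lemmas~\ref{lem_glue} and~\ref{lem_return}(iii), it remains to find an admissible arc ending with $h_1=at$, and one ending with $h_3=gt$.

For $3\sigma\le y_1\le(1+\sigma)/2$ and $3\sigma\le y_2\le(2-\sigma)/3$, we define an arc $Q(y_1,y_2)$ on $[0,1]$. It is balanced until time $5\sigma$. It then splits into a lower group of two values at level $(t+\sigma)/2$ and an upper group of three values at level $(2t-\sigma)/3$, each with one resting value. These resting values are detached on reaching the levels $y_1$ and $y_2$ respectively. The final state is
$$\Big(y_1,\ y_2;\ y_1-\sigma,\ \frac{y_2+\sigma}2,\ \frac{y_2+\sigma}2\Big).$$
All the coordinates, and hence the $h_e$, are concave on $[5\sigma,1]$. So admissibility need only be checked at time $1$.

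\textbullet\ \underline{First case: $b-a\le2/3$.} Take $y_1=a$ and $y_2=(2-\sigma)/3$. By \eqref{eq_sigma}, $y_2\ge b-a\ge a$. The coordinates $u_j$ are $a-\sigma$ and $(1+\sigma)/3$. They are at least $g/2$, by \eqref{I1} and the choice of $\sigma$. So the arc is admissible and ends with $h_1=a$.

\textbullet\ \underline{Second case: $b-g\le1/2$.} Take $y_1=(1+\sigma)/2\ge a$ and $y_2=g-\sigma$, which is at least $a$ by \eqref{I2}. By \eqref{eq_sigma}, $y_1+y_2\ge b$. The coordinates $u_j$ are $(1-\sigma)/2\ge g/2$, $g/2$ and $g/2$. So the arc is admissible and ends with $h_3=g$.

\textbullet\ \underline{Remaining case: $b-a>2/3$ or $b-g>1/2$.} We construct both arcs. By \eqref{eq_sigma} we have $a<1/2$ and $g<2/3$. So $\sigma=0$ and $a+g<b$. We first find an admissible arc on $[0,1]$ ending at
$$x^*=\Big(a,\ b-a;\ a,\ \frac{b-a}2,\ \frac{b-a}2\Big).$$
Since $b\le3a$ by \eqref{I3}, we have $(h_1,h_2,h_3)=(a,b,b-a)$ at $x^*$. If $b-a\le2/3$, the arc $Q(a,b-a)$ is suitable. Otherwise, set
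$$t_1=\min\Big(1,\frac{3a-b}{2\eps}\Big),\qquad y=t_1-(b-a)<\frac{t_1}3 .$$
We have $t_1\ge2a$ by \eqref{I3}, and $t_1\ge a/(b-g)$ by \eqref{I4}. As $2\eps t_1\le3a-b$, it follows that
\begin{equation}\label{eq_level}
\frac{t_1+y}2\ge bt_1-a\ge\max\Big(\frac{t_1}2,\ gt_1\Big).
\end{equation}
In particular $y\ge0$. Treat the lower group as before, with $y_1=a$. Detach a moving value from the upper group at time $3y$, and exchange it with the resting value of that group at time $t_1$. The state is then $x^*$, and we keep it until time $1$.

Before $t_1$, the functions $r_1=\min(t/2,a)$ and $r_2=\min(2t/3,(t+y)/2)$ are concave and vanish at $0$. So \eqref{eq_level} gives $w\ge bt$ and $r_2\ge gt$, and clearly $r_1\ge at$. One of the $u_j$ equals $r_1$, and the others are at most $t-r_2\le r_1$. Hence $h_3=r_2$, and the arc is admissible. It ends with $h_1=a$.

For the second arc, continue the first. At time $1$, exchange the resting value $a$ with the moving value $1-a$. Then $(h_1,h_2,h_3)=(1-a,1+b-2a,b-a)$. Keep this state until $T=(b-a)/g>1$, so that $h_3=gT$. By \eqref{I5}, $bT\le1+b-2a$. This implies $T\le2-2a$, so $aT\le1-a$. The arc is admissible.
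\end{proof}

\subsection{Upper bound on the exponents}

\begin{lem}
Every plane of $\R^5$ with $b>1$ satisfies \eqref{I1}--\eqref{I5}.
\end{lem}

\begin{proof}
The inequalities hold at $(3/5,6/5,4/5)$. By Lemma~\ref{lem_energy}, we may assume that $a<3/5$, $b<6/5$ and $g<4/5$. Let $P$ be a template with $L-P$ bounded. By Lemma~\ref{lem_hard},
$$P_1(t)\ge at-o(t),\qquad P_4(t)+P_5(t)\le(2-g)t+o(t).$$

\textbullet\ \underline{Proof of \eqref{I1}.} Let $t$ be regular. Let $t_1$ be the supremum of the regular times in $[0,t]$ at which the larger resting value $r_2$ is at most $P_4$, with $t_1=0$ if there is none. On $(t_1,t)$ the top value is alone and resting, so $r_2(t)\le P_5(t)=P_5(t_1)$. Since $r_1$ is non-decreasing, $P_4(t_1)\ge bt_1-r_1(t)-o(t)$. As $b+g<2$, we obtain
$$w(t)\le r_1(t)+(2-g)t_1-P_4(t_1)+o(t)\le2r_1(t)+(2-g-b)t+o(t).$$
Taking lower limits gives \eqref{I1}.

\textbullet\ \underline{Proof of \eqref{I2}.} We have $w=h_3+\max u_j\le h_3+t-P_1(t)$, so $b\le g+1-a$.

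\textbullet\ \underline{Proof of \eqref{I3}.} If $b\ge7/6$, it follows from $a\ge3(b-1)$, because $3(b-1)(7-4b)-b=(6b-7)(3-2b)$. Let $\eps\le1/6$. Put $p=2\eps$ and $q=\phi(p)=\beta/2$, so that $\phi(q)=\beta-2\eps$. Let $\KK\subset\KK_0$ be defined by $Y_p\ge0$ and $X_q\ge0$ for all labellings. These forms are positive at $x^0$, where $z_1$, $z_2$ and $\zeta$ are positive. With $\nu=1-4\eps b\in[0,1]$, we have
$$z_2+\phi(q)z_1=(1-q\nu)(z_2+pz_1)+\nu(z_1+qz_2).$$
So $Y_{\phi(q)}\ge-3\zeta$ on $\KK$, and Lemma~\ref{lem_XY} shows that $\KK$ is stable. Lemma~\ref{lem_final} with $f=\gamma=0$ gives $b\le(3-4\eps)a$, which is \eqref{I3}.

\textbullet\ \underline{Proof of \eqref{I4}.} Take $\ell_2=b$, $\ell_3=g$ and $\nu=\eps/(b-g)<1/2$. Consider the cone defined in $\KK_0$ by
$$\min(u+\nu v,\ v+\nu u)\le r_1\quad\text{for all labellings}.$$
It has $x^0$ in its interior. By symmetry, stability need only be checked for a move on $(r_2,v)$. We have $w\ge bt$ and $w\ge u+gt$. Averaging with weights $1-\nu$ and $\nu$ gives $w\ge t+\nu u$. So $v$ becomes $t-r_2\le r_1-\nu u$, and the cone is stable. On it, taking for $u$ the largest $u_j$, we find $w\le u+2(r_1-\nu u)\le(3-2\nu)r_1$. Lemma~\ref{lem_cone} gives $b\le(3-2\nu)a$, which is \eqref{I4}.

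\textbullet\ \underline{Proof of \eqref{I5}.} Take $\ell_1=a$, $\ell_2=b$ and $\nu=\eps/(b-a)<1/2$. Consider the cone defined by $u\le(1-\nu)(w-u)$ for each coordinate $u=u_j$, inside $\KK_0$. It has $x^0$ in its interior. Only a move on $u$, say on $(r_1,u)$, can break this condition. From $w\ge bt$ and $w\ge r_2+at$ we get $w\ge t+\nu r_2$. So $u$ becomes $t-r_1\le(1-\nu)r_2\le(1-\nu)(w-u)$, while $w-u$ is unchanged. The cone is stable, and $w\le(2-\nu)h_3$ on it. Hence $b\le(2-\nu)g$, which is \eqref{I5}.
\end{proof}

Since $(D_1)$ and $(U_2)$ always hold, Theorem~\ref{theo_five} is proved.

\section{The spectrum in the case $d=2$, $n\ge5$}\label{sect_nsa}

We use the notation of Section~\ref{sect_cones} with $b=15/13$. Then $\eps=2/13$, and the map $\phi(p)=\frac{13}{15}-\frac2{15p}$ has fixed points $1/5$ and $2/3$. The number $\omega=\log5/\log(3/2)$ is irrational. For small $\xi>0$, put $f=2\eps+\xi$ and
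$$M(\xi)=\sup\{\mu_1(A):\lambda_2(A)\ge b,\ \lambda_4(A)\ge f\}.$$
Here $A$ ranges over any fixed set of planes which contains the irrational ones. Note that $b<\lambda_2^0$ and $f<1/3<\lambda_4^0$.

Let $G(\xi,\kappa)=C_c/b$, with $C_c$ given by \eqref{eq_C}. This is a rational function, and $\partial G/\partial\kappa>0$ at $(0,0)$. We shall prove that, as $\xi\to0$,
\begin{equation}\label{eq_goal}
\xi^\omega\ll G(\xi,5\xi/4)-M(\xi)\ll\xi^\omega .
\end{equation}

\subsection{Lower bound on the exponent}

\begin{lem}\label{lem_low}
Let $k$ be the largest integer with $(2/3)^k\ge15\xi/f$. For small $\xi$, we have $M(\xi)\ge G(\xi,5\xi/4-5^{-k})$.
\end{lem}

\begin{proof}
We build an arc in three stages.

\textbullet\ \underline{First stage.} From time $0$, let $c-3$ moving values rise at speed $1$, so that their coordinates $u_j$ are $0$. The five other values form a group of two at level $t/2$ and a group of three at level $2t/3$, each with one resting value. At time $3$, detach a moving value from the second group; its coordinate $u_j$ is $1$. For $t\ge3$, the remaining coordinates are
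$$r_1=u=\frac t2,\qquad r_2=\frac{t+1}2,\qquad v=\frac{t-1}2 .$$
Thus $\zeta=0$, $s=1$ and $z_1=z_2=(13-4t)/30$. When this number reaches a value $z\in(0,1/30]$, to be chosen, split all groups into single values. So far $w\ge bt$.

From now on, we repeatedly wait until the time $\tau=w/b$ and make a full move. This preserves $w\ge bt$.

\textbullet\ \underline{Second stage.} Make $k$ full moves, alternately on $(r_1,u)$ and $(r_2,v)$, ending with $(r_2,v)$. After $j$ of them, let $\alpha_j$ be the one of $z_1,z_2$ which belongs to the next move of the alternation, and let $\alpha_j'$ be the other. By \eqref{eq_phi},
$$\alpha_j'+\tfrac15\alpha_j=\tfrac65\,z\,5^{-j},\qquad\alpha'_j+\tfrac23\alpha_j=\tfrac53\,z\,(2/3)^j .$$
Hence $\alpha_j=\frac z7(25(2/3)^j-18\cdot5^{-j})>0$, so the moves have positive size. At the end, $z_1=\alpha_k$, $z_2=\alpha_k'=-\eta\alpha_{k-1}<0$ and
$$1-2\eps\tau=z_1+z_2=\frac z7\big(20(2/3)^k-6\cdot5^{-k}\big)\ge2z(2/3)^k .$$
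By the choice of $k$, we can fix $z\in(0,1/30]$ so that $z_1+z_2=\xi/f$. This means $\tau=1/f$. Put $\kappa=z_1/\tau$. Then $r_1=\tau(1-\kappa)/2$ and
$$\kappa=\tfrac54\xi-\tfrac32fz5^{-k}\ge\tfrac54\xi-5^{-k}.$$
Up to time $1/f$, we have $h_4=\min(t/3,1)\ge ft$.

\textbullet\ \underline{Third stage.} Make the full move on $r_2$ and the coordinate $u_j=1$. Its size is $\tau(\frac{1-\kappa}2-\eps-f)$, which is positive for small $\xi$. It leads to $w=r_1+\tau-1=C_3r_1$. Then make a full move on $r_2$ and each coordinate $u_j=0$ in turn. Each has size $r_1-\eps\tau$; this quantity is multiplied by $\beta$ at each of them, and it is positive at the first, since $\eps\beta C_3<1$. Each replaces $w$ by $r_1+\beta w$, so we end with $w=C_cr_1$. Wait until $T=w/b$, when $h_1/T\le b/C_c$.

The coordinates $u_j$ created in this stage are at most $r_1-\eps/f$. This is at most $u=r_1$, and at most $v$ because $z_2<0$ at the end of the second stage. So $u$ and $v$ remain the two largest, and for $t\ge1/f$,
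$$h_4=w-u-v\ge bt-(b-f)/f\ge ft .$$
Lemmas~\ref{lem_return}(iii) and~\ref{lem_glue} now give an irrational plane with $\lambda_2\ge b$, $\lambda_4\ge f$ and $\mu_1\ge G(\xi,\kappa)$.
\end{proof}

\subsection{Upper bound on the exponent}

\begin{lem}\label{lem_upp}
Let $k$ be the least integer with $\xi(3/2)^k\ge50$. For small $\xi$, we have $M(\xi)\le G(\xi,5\xi/4-5^{-k})$.
\end{lem}

\begin{proof}
Define $p_j\in[\eps,1/5)$ for $j\geq0$ by
$$\frac{1/5-p_j}{2/3-p_j}=\Big(\frac3{10}\Big)^{j+2}.$$
Then $p_0=\eps$, $\phi(p_j)=p_{j-1}$ for $j\ge1$, and $1/5-p_j\ge\frac1{25}(3/10)^j$. Let $\KK\subset\KK_0$ be defined by the following inequalities, for all labellings:
$$X_{1/5}\ge0,\quad Y_{1/5}\ge0,\qquad X_{p_j}+5^{-j}s\ge0,\quad Y_{p_j}+5^{-j}s\ge0\qquad(0\le j\le k).$$
They are strict at $x^0$. By Lemma~\ref{lem_XY}, allowed moves preserve the first two, since $\phi(1/5)=1/5$. By \eqref{eq_small}, those with $j=0$ follow from the first two. For $j\ge1$, we have on $\KK$
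$$p_jX_{p_{j-1}}+5^{-j}s\ge p_j\big(X_{p_{j-1}}+5^{-(j-1)}s\big)\ge0,$$
and the same with $Y$ in place of $X$. So Lemma~\ref{lem_XY} shows that these inequalities are preserved too, and $\KK$ is stable.

For small $\xi$, Lemma~\ref{lem_final} applies with $p=p_k$ and $\gamma=5^{-k}$. It gives $M(\xi)\le G(\xi,\kappa)$, where
$$\kappa=\frac{\xi+5^{-k}f}{1-p_k}\le\frac54\xi-\Big(\frac15-p_k\Big)\xi+5^{-k}\le\frac54\xi-5^{-k}\Big(\frac{\xi(3/2)^k}{25}-1\Big)\le\frac54\xi-5^{-k}.\qedhere$$
\end{proof}

In both lemmas, $5^{-k}$ lies between two positive constant multiples of $\xi^\omega$. This proves \eqref{eq_goal}.

Suppose that the set of values of $(\lambda_1,\lambda_2,\lambda_4)$ were semi-algebraic. By the Tarski--Seidenberg theorem, so would be the function $G(\xi,5\xi/4)-M(\xi)$. By Puiseux's theorem, a positive semi-algebraic function is equivalent at $0^+$ to a constant times a rational power of $\xi$. This contradicts \eqref{eq_goal}, since $\omega$ is irrational.

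Such a set of values is a projection of $\Sp_{n,2}$, and another is a projection of $\Sp'_{n,2}$ if $n\ge6$. So these spectra are not semi-algebraic. By Remark~\ref{req_dual}, the same estimates hold for $(\lambda_{n-1},\lambda_{n-2},\lambda_{n-4})$ when $d=n-2$. This ends the proof of Theorem~\ref{theo_nsa}.

\bigskip
MSC: 11J13, 11H06

\end{document}
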